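\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A short proof of edge-spectral supersaturation\\ for tripartite color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t+1\geq s\geq 3$, and let $K_{s,t}^+$ be the graph $K_{s,t}$ with one extra edge in its part of size $s$. Fang, Lin and Zhai proved that a graph $G$ with a large number $m$ of edges and spectral radius
\[
\rho(G)>\frac{s-2+\sqrt{4m-(s-1)^2+1}}{2}
\]
has $\Omega(m^{(s+t-1)/2})$ copies of $K_{s,t}^+$, and that this order is best possible. Their proof rests on a stability theorem and a long structural analysis.

We give a short, self-contained proof that uses no stability theorem and treats dense and sparse graphs together. The main observation is that, in a suitable subgraph, among any three vertices there are two that share a constant fraction of their neighbors. The proof gives the stronger bound $\Omega\big((\rho(G)-\sqrt m)\,m^{(s+t-1)/2}\big)$. The tight bound $\Omega(m^k)$ for the odd cycle $C_{2k+1}$ follows.
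\end{abstract}

\section{Introduction}

A supersaturation theorem says how many copies of a graph $F$ appear once the extremal threshold for $F$ has been passed. The model is Rademacher's theorem that an $n$-vertex graph with more than $n^2/4$ edges has at least $\lfloor n/2\rfloor$ triangles (see \cite{Erdos}). Mubayi \cite{Mubayi} extended it to \emph{color-critical} graphs, that is, graphs with an edge whose removal lowers the chromatic number. Here we consider the edge-spectral version, in which the number of edges is given and the threshold is placed on the spectral radius.

Graphs are finite and simple. The order, size and adjacency matrix of $G$ are $|G|$, $e(G)$ and $A(G)$, and $\rho(G)$ is the largest eigenvalue of $A(G)$. The number of subgraphs of $G$ isomorphic to $F$ is $N(F,G)$.

\subsection{The Brualdi--Hoffman--Tur\'an type problem}

This problem asks for the largest spectral radius of an $F$-free graph with $m$ edges. Nosal \cite{Nosal} proved the bound $\sqrt m$ for the triangle, and Nikiforov \cite{Nik02} treated all cliques. For other color-critical graphs of chromatic number three, the answer often involves
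\[
g_k(m):=\frac{k-1+\sqrt{4m-k^2+1}}{2}.
\]
This is the spectral radius of the join of $K_k$ and an independent set, when that join has $m$ edges. For $k\geq2$ and large $m$, every $C_{2k+1}$-free graph with $m$ edges has spectral radius at most $g_k(m)$, by Zhai, Lin and Shu \cite{ZLS} and Li, Zhai and Shu \cite{LZS}. Let $K_{s,t}^+$ denote $K_{s,t}$ with one extra edge in its part of size $s$. Li, Liu and Zhang \cite{LLZ} solved the problem for $K_{s,t}^+$ when $3\leq s\leq t$, and their result gives the upper bound $g_{s-1}(m)$.

\subsection{Supersaturation via spectral radius}

Triangles were counted in terms of $\rho(G)$ and $m$ by Bollob\'as and Nikiforov \cite{BN} and by Ning and Zhai \cite{NZ}. Chen, Li and Tang \cite{CLT} proved that $N(K_3,G)\geq(\rho(G)-\sqrt m)\,m$. For color-critical graphs of chromatic number at least four, sharp counts are due to Fang, Lin and Zhai \cite{FLZ1} and to Chen and Li \cite{CL}. In chromatic number three, the following is the main theorem of \cite{FLZ2}.

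\begin{thm}[Fang, Lin and Zhai \cite{FLZ2}]\label{thm:FLZ}
Fix integers $t+1\geq s\geq3$. If $m$ is large, then every $m$-edge graph $G$ with $\rho(G)>g_{s-1}(m)$ has $\Omega(m^{(s+t-1)/2})$ copies of $K_{s,t}^+$. This order of magnitude is best possible.
\end{thm}

The proof in \cite{FLZ2} uses the supersaturation and stability theorems of \cite{FLZ1} to find a subgraph close to a complete bipartite graph. It then estimates the Perron vector on both parts and removes the exceptional vertices. Bounded, unbalanced and balanced parts each need their own argument.

Theorem~\ref{thm:FLZ} implies that $\rho(G)>g_k(m)$ forces $\Omega(m^k)$ copies of $C_{2k+1}$. Liu, Lou and Sun \cite{LLS} later found the sharp constant in this bound, answering a question of Li, Lin, Liu and Zhang \cite{LLLZ}. Their proof also starts from the stability theorem of \cite{FLZ1}.

\subsection{Main results}

We prove Theorem~\ref{thm:FLZ} from first principles. With no extra work, the proof gives a bound that grows linearly with the gap $\rho(G)-\sqrt m$, as the triangle bound of \cite{CLT} does.

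\begin{thm}\label{thm:main}
Fix integers $t+1\geq s\geq3$. There is a constant $c=c(s,t)>0$ such that, for all large $m$, every $m$-edge graph $G$ with $\rho(G)>g_{s-1}(m)$ satisfies
\[
N(K_{s,t}^+,G)\geq c\,\big(\rho(G)-\sqrt m\,\big)\,m^{\frac{s+t-1}{2}}\geq\frac c4\,m^{\frac{s+t-1}{2}}.
\]
Moreover, for every large $m$, some such graph has only $O(m^{(s+t-1)/2})$ copies of $K_{s,t}^+$.
\end{thm}

The other two results of \cite{FLZ2} follow. We do not address the sharp constant of \cite{LLS}.

\begin{cor}\label{cor:main}
Fix $k\geq2$ and a graph $F$ with $C_{2k+1}\subseteq F\subseteq K_{k+1,k}^+$, for instance $F=C_{2k+1}$. If $m$ is large, then every $m$-edge graph $G$ with $\rho(G)>g_k(m)$ has $\Omega(m^k)$ copies of $F$. This order of magnitude is best possible.
\end{cor}

The proof runs as follows. We pass to a subgraph $H$ that maximizes $\rho(H)-(1-\varepsilon)\sqrt{e(H)}$. The Perron vector of $H$ is then well correlated with the indicator vector of every neighborhood, so among any three vertices there are two with heavily overlapping neighborhoods (Lemma~\ref{lem:three}). It follows that every triangle has an edge lying in $\Omega(\Delta)$ triangles, where $\Delta$ is the maximum degree of $H$. Nosal's theorem shows that there are many such edges, and we extend each of them to copies of $K_{s,t}^+$ by sampling vertices.

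Several ingredients are borrowed. Deleting edges of small Perron weight is a method of Nikiforov \cite{Nik21}, and weighting vertices by squared Perron entries goes back to \cite{Nik02}. Our subgraph $H$ is a variant of the $\varepsilon$-core of \cite{FLZ2}. Lemma~\ref{lem:delete} corresponds to Lemmas 4.3 and 4.4 of that paper, which also derives from them a lower bound on the weight of a neighborhood. Lemma~\ref{lem:cover} is an easy case of \cite[Lemma 2.4]{FLZ2}. Lemma~\ref{lem:three} is a spectral analogue of the classical pigeonhole argument for finding books in dense graphs (compare \cite{Erdos}), and the final count is a weighted form of the K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST}. What is new is the use of Lemma~\ref{lem:three} in place of the stability analysis. Everything we need is proved below.

Section~\ref{sec:pre} collects elementary facts, and Section~\ref{sec:sharp} gives the construction. Section~\ref{sec:core} studies the subgraph $H$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Corollary~\ref{cor:main} in Section~\ref{sec:cor}.

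\section{Preliminaries}\label{sec:pre}

We use the standard bounds $2e(G)/|G|\leq\rho(G)\leq\sqrt{2e(G)}$ and $\rho(G)\leq\Delta(G)$, where $\Delta(G)$ is the maximum degree. A \emph{Perron vector} of $G$ is a nonnegative unit eigenvector for $\rho(G)$.

Fix $k\geq2$ and put $a=(k^2-1)/4$. Then
\begin{equation}\label{eq:g}
g_k(m)-\sqrt m=\frac{k-1}{2}-\frac{a}{\sqrt m+\sqrt{m-a}}.
\end{equation}
So $g_k(m)-\sqrt m$ increases with $m$, and it lies between $1/4$ and $k/2$ when $m$ is large.

\begin{lem}[Nosal \cite{Nosal}]\label{lem:nosal}
If $G$ is triangle-free, then $\rho(G)\leq\sqrt{e(G)}$.
\end{lem}

\begin{proof}
The row sum of $A(G)^2$ at a vertex $u$ is $\sum_{v\in N_G(u)}d_G(v)$. This is at most $e(G)$, because $N_G(u)$ is independent. The largest row sum is an upper bound for $\rho(G)^2$.
\end{proof}

The next lemma explains the exact value of the threshold.

\begin{lem}\label{lem:cover}
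Fix $k\geq2$ and let $h$ be large. If $H$ has $h$ edges and $\rho(H)>g_k(h)$, then no set of at most $k$ vertices meets every edge of $H$.
\end{lem}

\begin{proof}
Suppose that $T$ is such a set. We may assume that $|T|=k$. Put $W=V(H)\setminus T$ and $\rho=\rho(H)$. Let $\mathbf x$ be a Perron vector of $H$, and let $B$ be the $T\times W$ block of $A(H)$. Since $W$ is independent,
\[
\rho\,\mathbf x_T=A(H[T])\mathbf x_T+B\mathbf x_W,\qquad \rho\,\mathbf x_W=B^\top\mathbf x_T .
\]
Hence $\mathbf x_T\neq\mathbf 0$ and $\rho^2\|\mathbf x_T\|^2=\rho\,\mathbf x_T^\top A(H[T])\mathbf x_T+\|B^\top\mathbf x_T\|^2$. The matrix $B$ has $h-e(H[T])$ ones, so the Cauchy--Schwarz inequality gives
\[
\rho^2\leq\rho\cdot\rho(H[T])+h-e(H[T]).
\]
If $T$ is a clique, this says that $\rho^2\leq(k-1)\rho+h-\binom k2$. If not, then $\rho(H[T])\leq\rho(K_k-e)<k-1$, and the same inequality follows because $\rho$ is large in terms of $k$. But $g_k(h)$ is the larger root of $y^2=(k-1)y+h-\binom k2$. Thus $\rho\leq g_k(h)$, a contradiction.
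\end{proof}

\section{Sharpness construction for Theorem~\ref{thm:main}}\label{sec:sharp}

\begin{lem}\label{lem:sharp}
Fix a non-bipartite graph $F$ with $f$ vertices. If $m$ is large and $1\leq q\leq\sqrt m/4$, then there is an $m$-edge graph $G$ with $\rho(G)>\sqrt m+q$ and $N(F,G)=O(q\,m^{(f-1)/2})$.
\end{lem}

\begin{proof}
Let $n=\lfloor\sqrt m-q\rfloor$, so that $n^2\leq m\leq\binom{2n}{2}$. Form $G$ by adding any $m-n^2$ edges to $K_{n,n}$. Then
\[
\rho(G)\geq\frac mn\geq\frac{m}{\sqrt m-q}>\sqrt m+q.
\]
The number of added edges is $(\sqrt m-n)(\sqrt m+n)\leq4q\sqrt m$. Every copy of $F$ uses an added edge, and each edge lies in $O(n^{f-2})$ copies of $F$.
\end{proof}

By \eqref{eq:g}, the choice $q=k$ gives $\rho(G)>g_k(m)$ and $N(F,G)=O(m^{(f-1)/2})$. Larger values of $q$ show that the linear dependence on the gap in Theorem~\ref{thm:main} is also best possible.

\section{Properties of a core subgraph $H$ of $G$}\label{sec:core}

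In this section and the next, $t+1\geq s\geq3$ are fixed, and
\[
k:=s-1,\qquad\varepsilon:=10^{-6}/k.
\]
The integer $m$ is large in terms of $s$ and $t$, and $G$ is an $m$-edge graph with $\rho(G)>g_k(m)$. Choose a subgraph $H$ of $G$ that maximizes
\[
\Psi(H):=\rho(H)-(1-\varepsilon)\sqrt{e(H)},
\]
and discard its isolated vertices. Write $h=e(H)$ and $\rho=\rho(H)$.

\begin{lem}\label{lem:core}
We have $\rho\geq\varepsilon\sqrt m$, $\ \rho-\sqrt h\geq\rho(G)-\sqrt m$, and $\rho>g_k(h)>\sqrt h$.
\end{lem}

\begin{proof}
First, $\rho\geq\Psi(H)\geq\Psi(G)\geq\varepsilon\sqrt m$. In particular, $h\geq\rho^2/2$ is large. Since $h\leq m$, it follows from \eqref{eq:g} that
\[
\rho-\sqrt h=\Psi(H)-\varepsilon\sqrt h\geq\Psi(G)-\varepsilon\sqrt m=\rho(G)-\sqrt m>g_k(m)-\sqrt m\geq g_k(h)-\sqrt h>0.\qedhere
\]
\end{proof}

From now on, neighborhoods $N(v)$, degrees $d(v)$, the minimum degree $\delta$ and the maximum degree $\Delta$ all refer to $H$. Let $\mathbf x$ be a Perron vector of $H$, and put
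\[
p:=\max_v x_v^2,\qquad \mu(T):=\sum_{v\in T}x_v^2\quad\text{for }T\subseteq V(H).
\]
Thus $\mu$ is a probability measure on $V(H)$. Applying the Cauchy--Schwarz inequality to $\rho x_v=\sum_{u\in N(v)}x_u$, we get
\begin{equation}\label{eq:cs}
\rho^2x_v^2\leq d(v)\,\mu(N(v))\leq d(v),\qquad\text{and hence}\qquad p\leq\Delta/\rho^2.
\end{equation}
Next, for every $T\subseteq V(H)$,
\[
\rho\,\mu(T)=\sum_{u\in T}\sum_{v\in N(u)}x_ux_v\leq\sum_{uv\in E(H)}x_ux_v+\frac12\Big(\sum_{u\in T}x_u\Big)^2\leq\frac\rho2+\frac{|T|}2.
\]
As $\rho$ is large, this gives
\begin{equation}\label{eq:half}
\mu(T)\leq\tfrac12+\varepsilon\qquad\text{whenever }|T|\leq k+1.
\end{equation}

We now use the maximality of $H$.

\begin{lem}\label{lem:delete}
{\rm (i)} Every vertex $v$ satisfies $\rho^2x_v^2\geq\frac12(1-\varepsilon)(1-x_v^2)\,d(v)\geq d(v)/5$.

{\rm (ii)} Every edge $uv$ satisfies $d(u)d(v)\geq\rho^2/25$.
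\end{lem}

\begin{proof}
If $H'\subseteq H$ has $h-j$ edges, then $\Psi(H')\leq\Psi(H)$ and $\rho>\sqrt h$ give
\begin{equation}\label{eq:loss}
\rho-\rho(H')\geq(1-\varepsilon)\big(\sqrt h-\sqrt{h-j}\,\big)\geq\frac{(1-\varepsilon)j}{2\rho}.
\end{equation}

(i) By \eqref{eq:half}, $1-x_v^2\geq\frac12-\varepsilon$. The restriction of $\mathbf x$ to $H-v$ has Rayleigh quotient $\rho(1-2x_v^2)/(1-x_v^2)$. Hence $\rho-\rho(H-v)\leq\rho x_v^2/(1-x_v^2)$. Now apply \eqref{eq:loss} with $j=d(v)$.

(ii) Using $\mathbf x$ as a test vector gives $\rho-\rho(H-uv)\leq2x_ux_v$. So $x_ux_v\geq1/(5\rho)$ by \eqref{eq:loss}, and \eqref{eq:cs} yields $d(u)d(v)\geq\rho^4x_u^2x_v^2\geq\rho^2/25$.
\end{proof}

The following lemma is the key step. Its three vertices need not be adjacent.

\begin{lem}\label{lem:three}
Among any three distinct vertices of $H$ there are two, $u$ and $v$, with
\[
|N(u)\cap N(v)|\geq\tfrac1{100}\max\{d(u),d(v)\}.
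\]
In particular, $d(u)$ and $d(v)$ differ by a factor of at most $100$.
\end{lem}

\begin{proof}
Call the vertices $v_1,v_2,v_3$. Let $\mathbf y_i$ be the unit vector $\mathbf 1_{N(v_i)}/\sqrt{d(v_i)}$, and put
\[
a_i:=\langle\mathbf x,\mathbf y_i\rangle=\frac{\rho x_{v_i}}{\sqrt{d(v_i)}},\qquad S:=a_1^2+a_2^2+a_3^2,\qquad\theta:=\max_{i<j}\langle\mathbf y_i,\mathbf y_j\rangle.
\]
By Lemma~\ref{lem:delete}(i) and \eqref{eq:half}, we have $S\geq\frac12(1-\varepsilon)(\frac52-\varepsilon)\geq\frac65$. On the other hand,
\[
S^2=\Big\langle\mathbf x,\sum_i a_i\mathbf y_i\Big\rangle^2\leq\Big\|\sum_i a_i\mathbf y_i\Big\|^2\leq S+2\theta\sum_{i<j}a_ia_j\leq(1+2\theta)S.
\]
Hence $\theta\geq1/10$. So two of the vertices, say $u$ and $v$, have $b\geq\frac1{10}\sqrt{d(u)d(v)}>0$ common neighbors. Since $b\leq\min\{d(u),d(v)\}$, we get $100b^2\geq b\max\{d(u),d(v)\}$.
\end{proof}

\begin{lem}\label{lem:degree}
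Every edge of $H$ has an endpoint of degree at least $\Delta/5000$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:delete}(ii), the edge has an endpoint $y$ with $d(y)\geq\rho/5$. If $100\delta<d(y)<\Delta/100$, then $y$, a vertex of minimum degree and a vertex of maximum degree contradict Lemma~\ref{lem:three}. So either $d(y)\geq\Delta/100$, and we are done, or $d(y)\leq100\delta$. In the latter case,
\[
d(y)\Delta\leq100\,\delta|H|\leq200h\leq200\rho^2\leq5000\,d(y)^2.\qedhere
\]
\end{proof}

Call an edge of $H$ \emph{rich} if its endpoints have at least $10^{-6}\Delta$ common neighbors.

\begin{lem}\label{lem:rich}
The graph $H$ has at least $(\rho-\sqrt h)/(2p)$ rich edges.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:three} to the vertices of a triangle. By Lemma~\ref{lem:degree}, the resulting edge has at least $\frac1{100}\cdot\frac{\Delta}{5000}$ common neighbors, so it is rich. Deleting all $r$ rich edges therefore leaves a triangle-free graph $H'$. By Lemma~\ref{lem:nosal},
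\[
\sqrt h\geq\rho(H')\geq\mathbf x^\top A(H')\mathbf x\geq\rho-2pr.\qedhere
\]
\end{proof}

The last lemma will let us choose distinct vertices in a neighborhood, even when that neighborhood has bounded size.

\begin{lem}\label{lem:room}
If $x_y^2\leq\varepsilon$ and $T$ is a set of at most $k$ vertices, then $\mu(N(y)\setminus T)\geq\varepsilon$.
\end{lem}

\begin{proof}
By \eqref{eq:cs} and Lemma~\ref{lem:delete}(i), $\mu(N(y))\geq\frac12(1-\varepsilon)^2\geq\frac12-\varepsilon$. So it suffices to show that $\mu(T)\leq\frac12-2\varepsilon$.

Suppose not. Then $p\geq\mu(T)/k\geq1/(4k)$. By Lemmas~\ref{lem:cover} and~\ref{lem:core}, some edge of $H$ misses $T$. By Lemma~\ref{lem:degree}, there is thus a vertex $z\notin T$ with $d(z)\geq\Delta/5000$. Lemma~\ref{lem:delete}(i) and \eqref{eq:cs} give
\[
x_z^2\geq\frac{d(z)}{5\rho^2}\geq\frac{p}{25000}\geq\frac{1}{10^5k}=10\varepsilon.
\]
Hence $\mu(T\cup\{z\})>\frac12+8\varepsilon$, contrary to \eqref{eq:half}.
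\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We keep the notation of Section~\ref{sec:core}. Implicit constants depend only on $s$ and $t$.

Fix a rich edge $uv$, and let $L$ be the set of $y\in N(u)\cap N(v)$ with $x_y^2\leq\varepsilon$. At most $1/\varepsilon$ vertices have $x_y^2>\varepsilon$, and $\Delta\geq\rho$ is large. So $|L|=\Omega(\Delta)$.

Choose vertices $z_1,\dots,z_{k-1}$ independently according to $\mu$. If $u,v,z_1,\dots,z_{k-1}$ are distinct, let
\[
Y:=L\cap N(z_1)\cap\dots\cap N(z_{k-1}),
\]
and otherwise let $Y:=\varnothing$. Fix $y\in L$. For each $i\leq k-1$, the set $\{u,v,z_1,\dots,z_{i-1}\}$ has at most $k$ elements. By Lemma~\ref{lem:room}, given the earlier choices, $z_i$ is a neighbor of $y$ outside this set with probability at least $\varepsilon$. Thus $\mathbb P(y\in Y)\geq\varepsilon^{k-1}$.

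Put $\eta=\varepsilon^{k-1}/2$. Since $\mathbb E|Y|\geq2\eta|L|$ and $|Y|\leq|L|$, we have $|Y|\geq\eta|L|$ with probability at least $\eta$. Each sequence $(z_1,\dots,z_{k-1})$ has probability at most $p^{k-1}$. Hence at least $\eta\,p^{-(k-1)}$ sequences satisfy $|Y|\geq\eta|L|$.

For each such sequence, $Y$ has $\Omega(\Delta^t)$ subsets of size $t$. Each of them is completely joined to the $s$-set $\{u,v,z_1,\dots,z_{k-1}\}$, and so gives a copy of $K_{s,t}^+$ with extra edge $uv$. A given copy arises from at most $(s+t)!$ choices of the edge, the sequence and the subset. Summing over all rich edges and using Lemma~\ref{lem:rich}, we obtain
\[
N(K_{s,t}^+,G)=\Omega\big((\rho-\sqrt h)\,p^{-k}\Delta^t\big).
\]
Finally, $p\leq\Delta/\rho^2$, $\Delta\geq\rho$ and $t\geq k$, so
\[
p^{-k}\Delta^t\geq\rho^{2k}\Delta^{t-k}\geq\rho^{k+t}=\rho^{s+t-1}.
\]
By Lemma~\ref{lem:core}, $\rho\geq\varepsilon\sqrt m$ and $\rho-\sqrt h\geq\rho(G)-\sqrt m$. This proves the first inequality of the theorem. The second holds because $\rho(G)-\sqrt m\geq1/4$ by \eqref{eq:g}. The last assertion is Lemma~\ref{lem:sharp} with $F=K_{s,t}^+$ and $q=k$.
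\end{proof}

\section{Proof of Corollary~\ref{cor:main}}\label{sec:cor}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
Theorem~\ref{thm:main} with $s=k+1$ and $t=k$ gives $\Omega(m^k)$ copies of $K_{k+1,k}^+$ in $G$. A set of $2k+1$ vertices carries at most $(2k+1)!$ of them, so they occupy $\Omega(m^k)$ distinct vertex sets. Each of these sets is the vertex set of a copy of $F$, because $F$ is a spanning subgraph of $K_{k+1,k}^+$. As $F$ is non-bipartite and has $2k+1$ vertices, Lemma~\ref{lem:sharp} with $q=k$ shows that the order $m^k$ is best possible.
\end{proof}

\end{document}
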